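\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\wind}{wind}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\begin{abstract}
We construct a discrete group for which $K_1$ of the reduced $L^p$ group
algebra has countable rank when $p$ is close to $1$ and uncountable rank
when $p$ is close to $2$. Thus these $K$-groups need not be isomorphic
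even as abstract groups, which answers a question of Liao and Yu. A
subgroup on six generators satisfies the $L^p$ Baum--Connes conjecture
for $p$ close to $1$ and violates it for $p$ close to $2$.
\end{abstract}

\title{Non-Isomorphic $K$-Groups of $L^p$ Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finitely supported function on a discrete group $G$ acts by convolution
on every space $\ell^p(G)$. Its norm and its spectrum usually change with
$p$. The $K$-theory of the resulting Banach algebra is a much coarser
invariant, and one may hope that it ignores the exponent. We write
$B^p_r(G)$ for the closure of $\C G$ in the operator norm on $\ell^p(G)$,
so that $B^1_r(G)=\ell^1(G)$ and $B^2_r(G)=C^*_r(G)$.

The model case is $G=\Z$. By Wiener's lemma all algebras $B^p_r(\Z)$ have
the circle as their spectrum. For every $p$ the group $K_1(B^p_r(\Z))$ is
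identified with $\Z$ by the winding number
\begin{equation}\label{eq:wind}
 \wind(u)=\tau(u^{-1}\partial u),
\end{equation}
where $\tau(c)=c(0)$ and $\partial c(n)=n\,c(n)$. This invariant will also
be the one that distinguishes the exponents in our example.

The $K$-theory of $L^p$ operator algebras was taken up by
Phillips~\cite{Ph}. Liao and Yu~\cite{LY} combined a Banach version of
rapid decay with the work of Lafforgue~\cite{La}, and proved that the
groups $K_*(B^p_r(G))$ are isomorphic for all $p$ if $G$ is hyperbolic or
has polynomial growth. For recent theorems on spectral invariance and on
the comparison of $K$-groups see~\cite{CW,Can}. Liao and Yu
ask~\cite[Problem~3]{LY} whether $K_*(B^p_r(G))$ is independent of $p$ for
every locally compact group. Engel~\cite[Section~1.2]{En} asks for which
groups this holds, with a view to the strong Novikov conjecture.

The interest of the question comes from the assembly maps
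\[
 \mu_p\colon \Ktop_*(G)\longrightarrow K_*(\ell^1(G))\longrightarrow K_*(B^p_r(G)).
\]
Bijectivity of $\mu_1$ is the Bost conjecture, and bijectivity of $\mu_2$
is the Baum--Connes conjecture. The version for general $p$ was introduced
by Kasparov and Yu, see~\cite{LY}. If the exponent did not matter, one
could work with whichever $p$ suits the geometry of the group. Our main
result shows that this is impossible in general. The rank of an abelian
group $A$ is the dimension of $A\otimes\mathbb{Q}$.

\begin{thm}\label{main}
There are exponents $1<p_0<p_1<2$, a discrete group $\G$, and a subgroup
$G\subseteq\G$ generated by six elements, with the following properties.

(a) If $1\le p\le p_0$, then $\mu_p$ is bijective for $\G$ and for $G$,
and $K_1(B^p_r(\G))$ has at most countable rank.

(b) If $p_1\le p\le 2$, then $K_1(B^p_r(\G))$ has uncountable rank, and
$\mu_p$ is not surjective for $G$.
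\end{thm}

We add some remarks on the statement and on the proof.

(i) The groups $K_1(B^{p_0}_r(\G))$ and $K_1(C^*_r(\G))$ admit no
isomorphism at all, natural or otherwise. By duality~\cite{LY} the
conjugate exponents behave in the same way.

(ii) The group $\G$ has the cardinality of the continuum. For the finitely
generated group $G$ we prove that the validity of the $L^p$ Baum--Connes
conjecture depends on $p\in(1,\infty)$. We do not determine the abstract
group $K_1(C^*_r(G))$.

(iii) That expanders inside a group produce classes outside the range of
an assembly map is the idea of Gromov~\cite{Gro} and of Higson, Lafforgue
and Skandalis~\cite{HLS}. We claim no priority for the failure of $\mu_2$
by itself. The point here is to produce such classes while keeping the
$K$-theory completely computable for other exponents.

(iv) The relators of $G$ are expanders whose labels are the carries in the
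action of $SL_2(\Z)$ on the unit square. These graphs carry so few words
that one fixed element of the group ring detects all of them on $\ell^2$.
After a random thinning they obey a Haagerup inequality on $\ell^p$ for
$p$ near $1$.

Section~\ref{sec:crit} contains a criterion for the bijectivity of $\mu_p$
and the definition of the winding number. In Section~\ref{sec:sc} we
estimate convolution norms in small cancellation groups. The expanders are
built in Section~\ref{sec:cores}, and their winding numbers are computed
in Section~\ref{sec:wind}. Section~\ref{sec:proof} completes the proof.

\section{When Does the Exponent Matter?}\label{sec:crit}

We let $c\in\C G$ act by $(c\xi)(x)=\sum_g c(g)\xi(xg)$. This is
isometrically equivalent to the left regular representation. The operator
norm satisfies $\norm{c}_p\le\norm{c}_{p\to p}\le\norm{c}_1$. We write
$p'$ for the conjugate exponent and $\Ktop_*(G)=K_*^G(\underline{E}G)$.
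Both sides of $\mu_p$ commute with directed unions of subgroups.

An algebra norm on $\C G$ is \emph{unconditional} if $|c|\le|c'|$ implies
$\norm{c}\le\norm{c'}$. We use four known results.

\begin{itemize}
\item[(F1)] Let $G$ be hyperbolic, and let $\cA$ be the completion of
$\C G$ in an unconditional norm bounded by $\norm{\cdot}_1$. Then
$K_*(\ell^1(G))\to K_*(\cA)$ is bijective, because both assembly maps
are~\cite{La,MY}.
\item[(F2)] The map $\mu_1$ is bijective for every direct limit of
hyperbolic groups. The structure maps need not be injective~\cite{BEL}.
\item[(F3)] Let $\varphi\colon\cA\to\mathcal B$ be a morphism of unital
Banach algebras with dense range. If $\varphi$ preserves the spectral
radius of every matrix over some dense unital subalgebra of $\cA$, then it
induces isomorphisms in $K$-theory~\cite[Section~1.7]{La}, \cite{Ni}.
\item[(F4)] $\Ktop_1(G)\otimes\C\cong\bigoplus_{(h)}\bigoplus_{j\text{ odd}}H_j(Z_G(h);\C)$,
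where $(h)$ runs over the conjugacy classes of elements of finite order
and $Z_G(h)$ is the centralizer~\cite{Lu}.
\end{itemize}

The following criterion is a lacunary form of the rapid decay argument
in~\cite{La,LY}. The passage from a norm inequality to spectral radii by
taking roots goes back to Brandenburg~\cite{Br}.

\begin{prop}\label{criterion}
Let $G$ be the direct limit of a sequence of hyperbolic groups $G_k$ under
surjections, and let $1\le p\le2$. Assume that $R_k\to\infty$ and that,
for all large $k$,
\begin{equation}\label{eq:lac}
 \norm{c}_{p\to p}\le e^{R_k/k}\norm{c}_p
 \qquad\text{for all $c\in\C G$ supported in the ball of radius $R_k$.}
\end{equation}
Then $\mu_p$ is bijective for $G$.
\end{prop}

\begin{proof}
Let $\cA$ be the completion of $\C G$ in the norm $\norm{\,|c|\,}_{p\to p}$.
Let $\cA_k$ be the completion of $\C G_k$ in the unconditional norm
$\norm{q_k(|c|)}_{p\to p}$, where $q_k\colon\C G_k\to\C G$ is the quotient
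map. The maps $\cA_k\to\cA_{k+1}$ are contractive. The image in $G_l$ of a
finite subset of $G_k$ injects into $G$ for large $l$. Hence $\cA$ is the
Banach direct limit of the $\cA_k$, and $\ell^1(G)$ is that of the
$\ell^1(G_k)$. By (F1), (F2) and continuity of $K$-theory, the map
$\Ktop_*(G)\to K_*(\cA)$ is bijective.

Let $c$ be a matrix over $\C G$ supported in the ball of radius $R\ge1$,
and put $N=\lfloor R_k/R\rfloor$. By \eqref{eq:lac}, every entry $b$ of
$c^N$ satisfies
\[
 \norm{b}_{p\to p}\le\norm{b}_{\cA}\le e^{R_k/k}\norm{b}_p\le e^{R_k/k}\norm{b}_{p\to p}.
\]
Since $R_k/(kN)\to0$, the spectral radii of $c$ over $\cA$ and over
$B^p_r(G)$ agree. Now apply (F3).
\end{proof}

Next assume that $G$ comes with a homomorphism $\deg\colon G\to\Z$. The
circle acts isometrically on $B^p_r(G)$ by $g\mapsto z^{\deg g}g$ and
preserves the trace $\tau(c)=c(1)$. The generator $\partial g=(\deg g)g$
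of this action is a closed derivation. Its domain is dense and
inverse-closed, and so has the same $K$-theory~\cite{Bo}. On invertible
matrices over this domain, \eqref{eq:wind} is additive. It vanishes near
the identity because $\tau(h^j\partial h)=\tau(\partial h^{j+1})/(j+1)=0$.
Thus it defines a homomorphism
\[
 \wind\colon K_1(B^p_r(G))\to\C ,
\]
compatible with inclusions of groups and with $\ell^1(G)\to B^p_r(G)$.

If the circle $|\lambda|=\rho$ misses the spectrum of an operator, we call
the Riesz idempotent of the region $|\lambda|>\rho$ its \emph{outer
idempotent}.

\begin{lem}\label{windlem}
Let $a\in\C G$ be supported on elements of degree $d\ne0$. Assume that
$\rho>0$ and that $u=\rho-a$ is invertible in $C^*_r(G)$. Then the outer
idempotent $P$ of $a$ is defined. There is $p_1<2$, depending only on
upper bounds for $\norm{u}_1$ and $\norm{u^{-1}}_{2\to2}$, such that for
$p_1\le p\le2$ the element $u$ is invertible in $B^p_r(G)$ and
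\[
 \wind(u)=d\,\tau(P).
\]
\end{lem}

\begin{proof}
The circle action multiplies $a$ by $z^d$. Hence $\lambda-a$ is invertible
for $|\lambda|=\rho$, and $\lambda\,\tau((\lambda-a)^{-1})$ is constant on
this circle. Its mean value is $\tau(1-P)$. For $p=2$ we obtain
\[
 \wind(u)=-d\,\tau(u^{-1}a)=d\,\big(1-\rho\,\tau(u^{-1})\big)=d\,\tau(P).
\]
Put $\varepsilon=\norm{u}_1^{-2}$, and choose $N$ so that
$(1-\varepsilon u^*u)^N$ and $(1-\varepsilon uu^*)^N$ have norm at most
$1/2$ on $\ell^2$. Their norms on $\ell^1$ are at most $2^N$, so by
interpolation their norms on $\ell^p$ are less than $1$ for $p$ near $2$.
They have the form $1-vu$ and $1-uv$ with $v\in\C G$. Thus $u$ is inverted
by the same Neumann series for all these $p$, and the winding number is
unchanged.
\end{proof}

\section{Convolution Norms in Small Cancellation Groups}\label{sec:sc}

\subsection{Labelled Graphs and Triangles}

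Let $S$ be an alphabet and $F$ the free group on $S$. All graphs have
oriented edges labelled by $S$, with at most one incoming and one outgoing
edge of each label at each vertex. A word $w$ is therefore \emph{read}
from a vertex $x$ along at most one path, whose end is denoted by $xw$.
Maps between graphs preserve labels.

Let $(\cR_n)$ be connected, pairwise non-isomorphic graphs, indexed by a
set of positive integers. A \emph{piece} is a reduced word that is read
from two vertices of $\bigsqcup\cR_n$ not related by an automorphism. We
call $(\cR_n)$ a \emph{system} if there are integers
$1\le L_1\le L_2\le\cdots$ such that every piece read in $\cR_n$ has
length at most $L_n$, and the girth of $\cR_n$ is at least $100L_n$. We
put $L_0=0$. The group $G$ of the system is the quotient of $F$ by the
labels of all closed paths. Let $X$ be its Cayley graph.

A system satisfies the graphical condition $Gr'(1/6)$. We need the
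following standard consequences, see~\cite{Gr,GS}.

\begin{itemize}
\item[(S1)] Every closed path in $X$ bounds a van Kampen diagram whose
faces are labelled by simple closed paths in the $\cR_n$ and whose
interior arcs are pieces.
\item[(S2)] Every map $\cR_n\to X$ is an isometric embedding with convex
image.
\item[(S3)] A non-empty reduced word that is trivial in $G$ has a subword
that labels all but at most $3L_n$ edges of a simple closed path in some
$\cR_n$.
\end{itemize}

The images in (S2) are the \emph{cells of type} $n$. They form one
$G$-orbit,  with stabilizer $\operatorname{Aut}(\cR_n)$. A reduced path that
lies in two distinct cells is labelled by a piece. Each face of a diagram
lies over a cell. The next lemma is a form of Strebel's analysis of
triangles~\cite{St}.

\begin{lem}\label{faces}
In a diagram as in (S1) for a geodesic triangle, every face has at most
nine interior arcs, and its edges on any one side form a single arc. Every
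face has edges on at least two sides. If it has edges on exactly two
sides, then each of them carries at least $41\%$ of its boundary. At most
one face, called \emph{central}, has edges on all three sides.
\end{lem}

\begin{proof}
A geodesic arc covers at most half of the boundary of a face, and an
interior arc covers at most $1\%$. Consider a disc component with at least
two faces. Its boundary consists of at most three geodesics. If a face has
$e$ exterior and $i$ interior arcs, Euler's formula gives
$\sum(6-2e-i)\ge6$. Since $i\ge e$, a positive term requires $e=1$ and a
corner inside the exterior arc. So there are at most three positive terms,
each at most $3$. Every term is then at least $-3$, whence $i\le9$.

It follows that no face is interior or has all its exterior edges in one
geodesic arc. If a face had two separate arcs on one side, an innermost
face enclosed between them would be of this kind. The percentages are now
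clear, and the last assertion follows from planarity.
\end{proof}

Fix a vertex $o\in X$ and a spanning tree $\cT$ of geodesics from $o$. Let
$[x]$ be the path in $\cT$ from $o$ to $x$. If $x$ lies in a cell $C$ of
type $n$, then $[x]\cap C$ is a terminal segment of $[x]$, by convexity.
We call $x$ \emph{deep} in $C$ if this segment has length at least $2L_n$,
and \emph{shallow} otherwise.

\begin{lem}\label{geometry}
(a) Let $\sigma$ be a geodesic from $x$ to $y$ of length at most $R$, and
assume that $L_n\ge R$ for $n>k$. Then $\sigma$ has a subpath, from $z$ to
$z'$ say, with $d(z,[x])\le9L_k$ and $d(z',[y])\le9L_k$, which is a single
vertex or lies in a cell $C$. If $C$ has type $>k$, then $z$ and $z'$ are
both within $9L_k$ of deep vertices of $C$.

(b) Both ends of an edge outside $\cT$ are deep in a common cell.

(c) Deep vertices of distinct cells are at distance at least $\min_nL_n$,
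the minimum being taken over the types that occur.

(d) Two shallow vertices of a cell of type $n$ are at distance at most
$5L_n$.

(e) The $2$-complex obtained from $X$ by attaching a cone to every cell is
acyclic.
\end{lem}

\begin{proof}
(a) Fill the triangle $[x],\sigma,[y]$. A non-central face of type $n$
with an edge on $\sigma$ has $41L_n\le R$, so $n\le k$. Its interior arcs
join both ends of its arc on $\sigma$ to $[x]$, or both to $[y]$, by paths
of length at most $9L_k$. An edge of $\sigma$ on no face belongs to $[x]$
or to $[y]$. If there is no central face, then some vertex of $\sigma$ is
therefore within $9L_k$ of both $[x]$ and $[y]$.

Otherwise take the arc of the central face on $\sigma$. Its first vertex
$z$ is joined to the arc of this face on $[x]$ by at most nine interior
arcs. These are shared with faces that have edges on $\sigma$ and on
$[x]$, and so have length at most $L_k$. If the central face has type
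$n>k$, its arc on $[x]$ has length at least $41L_n-R\ge2L_n$. The end of
this arc near $z$ is thus deep. The same holds for $z'$.

(b) Apply (a) with $R=1$ and $k=0$.

(c) Take a closest pair $x\in C$, $x'\in C'$ of deep vertices of distinct
cells, of types $n\le n'$ and at distance $\delta$. By (b) and minimality,
a geodesic between them lies in $\cT$. So $[x]$ and $[x']$ agree except
for at most $\delta$ final edges each, and $C\cap C'$ contains a path of
length at least $2L_n-\delta$. Hence $\delta\ge L_n$.

(d) Let $\sigma\subseteq C$ be a geodesic between shallow vertices $x,x'$,
and fill the triangle $[x],\sigma,[x']$. No face lies over $C$, since its
arcs on $[x]$ and $[x']$ would be shorter than $2L_n$. Thus every arc of a
face on $\sigma$ is a piece, and only the central face can have such an
arc. The other edges of $\sigma$ lie in $[x]\cap C$ or in $[x']\cap C$.

(e) The map $\bigoplus_CH_1(C)\to H_1(X)$ is onto by the definition of
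$G$. Suppose that $\sum z_C=0$, where $z_C\in H_1(C)$ are not all zero.
Among the vertices on the supports of the $z_C$, let $x$ be farthest from
$o$. Let $x$ be on the support of $z_C$, with $C$ of type $n$. This
support contains a simple cycle, and hence a vertex $y$ at distance at
least $48L_n$ from a given shallow vertex. The first vertex of $[y]\cap C$
is shallow. By (d), $y$ is farther from $o$ than all shallow vertices of
$C$. So $x$ is deep in $C$. By (c) this happens for only one $C$, and the
edges at $x$ cannot cancel.
\end{proof}

\subsection{Application: The Assembly Map}

For a graph $Y$ and $c\in\C F$ put $\pi_Y(c)\xi(x)=\sum_wc(w)\xi(xw)$,
where the sum is over the reduced words read from $x$. Haagerup's
inequality~\cite{Ha} and bilinear interpolation give
\begin{equation}\label{eq:haag}
 \norm{c}_{p\to p}\le(j+1)\norm{c}_p\qquad(1\le p\le2)
\end{equation}
for $c\in\C F$ supported on words of length $j$. Each component of a
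forest embeds in the Cayley tree of $F$. So for $c\ge0$ and a forest $Y$
we have $\norm{\pi_Y(c)}_{p\to p}\le\norm{c}_{p\to p}$.

We call $Y$ \emph{$(p,R)$-tame} if
$\norm{\pi_Y(c)}_{p\to p}\le10^6j^5\norm{c}_p$ for all $c\ge0$ supported
on words of a fixed length $j$, $1\le j\le R$. A system is \emph{slim} if
$S$ is finite and each $\operatorname{Aut}(\cR_n)$ is virtually cyclic
(possibly finite) with finitely many orbits of vertices. Then each $\cR_n$
is hyperbolic and grows at most linearly.

The next estimate reduces convolution on $G$ to the cells, in the manner
of Dru\c{t}u and Sapir~\cite{DS}.

\begin{prop}\label{rd}
Consider a slim system.

(a) Its group $G$ is a direct limit of hyperbolic groups under
surjections.

(b) For each $k$ there is a constant $K$, depending only on $S$ and on
$\cR_n,L_n$ for $n\le k$, with the following property. If $1\le p\le2$,
and if $L_n\ge R$ and $\cR_n$ is $(p,R)$-tame for all $n>k$, then
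\[
 \norm{c}_{p\to p}\le K(R+1)^{10}\norm{c}_p
\]
for all $c\in\C G$ supported in the ball of radius $R$.
\end{prop}

\begin{proof}
(a) We may assume that there are finitely many types. By
Lemma~\ref{faces}, each face in a geodesic triangle is a polygon in a
uniformly hyperbolic graph, with at most three geodesic sides and at most
nine sides of bounded length. Hence geodesic triangles in $X$ are
uniformly thin.

(b) We may take $c\ge0$. Besides the cells of type $>k$, we regard single
vertices as cells. Associate with a vertex $x$ the following pairs $(z,C)$
with $z\in C$ and $d(x,z)\le R$:
\begin{itemize}
\item $C=\{z\}$, where $z$ is within $9L_k$ of $[x]$, or shares a cell of
type $\le k$ with a vertex that is within $9L_k$ of $[x]$ and within $R$
of $x$;
\item $C$ has type $>k$, and $z$ is within $9L_k$ both of $[x]$ and of a
deep vertex of $C$.
\end{itemize}
By slimness and Lemma~\ref{geometry}(c), at most $K_0(R+1)^2$ pairs are
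associated with $x$, where $K_0$ depends only on the stated data.

Choose a geodesic word $w(g)$ for each $g$. By Lemma~\ref{geometry}(a),
for all $x$ and $g$ with $|g|\le R$ there is a factorization
$w(g)=w_1uw_3$ with the following property. The word $u$ is read in a cell
$C$ from $z=xw_1$ to $z'=zu$, the pair $(z,C)$ is associated with $x$, and
$(z',C)$ is associated with $xg$. (A subpath in a cell of type $\le k$ is
absorbed into $w_1$.)

For $g_1,g_3\in G$ and a reduced word $u$ of length $j$, let
$c_{j,g_1,g_3}(u)=c(g_1ug_3)$ if $w(g_1ug_3)=w_1uw_3$ with $w_1,w_3$
representing $g_1,g_3$. Otherwise let it be zero. Then
\[
 \sum_{g_1,g_3}\norm{c_{j,g_1,g_3}}_p^p\le(R+1)^2\norm{c}_p^p .
\]
Given $\xi,\eta\ge0$, define functions on $C$ as follows. Put
$\eta_{C,g_1}(z)=\eta(zg_1^{-1})$ if $(z,C)$ is associated with
$zg_1^{-1}$, and $\xi_{C,g_3}(z)=\xi(zg_3)$ if $(z,C)$ is associated with
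$zg_3$. Elsewhere they vanish. Set
\[
 s(g_3)=\Big(\sum_C\norm{\xi_{C,g_3}}_p^p\Big)^{1/p},\qquad
 t(g_1)=\Big(\sum_C\norm{\eta_{C,g_1}}_{p'}^{p'}\Big)^{1/p'} .
\]
Counting associated pairs gives
$\norm{s}_p\norm{t}_{p'}\le K_0(R+1)^2\norm{\xi}_p\norm{\eta}_{p'}$. By
tameness and H\"older's inequality,
\begin{align*}
 \langle c\xi,\eta\rangle
 &\le\sum_{j=0}^R\sum_{g_1,g_3}\sum_C
   \langle\pi_C(c_{j,g_1,g_3})\xi_{C,g_3},\eta_{C,g_1}\rangle\\
 &\le10^6(R+1)^5\sum_{j=0}^R\sum_{g_1,g_3}\norm{c_{j,g_1,g_3}}_p\,s(g_3)\,t(g_1)\\
 &\le10^6(R+1)^8\norm{c}_p\norm{s}_{p'}\norm{t}_{p'} .
\end{align*}
Since $p\le p'$, we have $\norm{s}_{p'}\le\norm{s}_p$. The claim follows.
\end{proof}

\section{Expanders with Few Words}\label{sec:cores}

From now on $S=\{\alpha_0,\alpha_1,\alpha_2,\beta_0,\beta_1,\beta_2\}$,
and $\deg\colon F\to\Z$ sends every letter to $1$. Given a connected graph
$Y$, we attach trees so that every letter and its inverse can be read from
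every vertex, and call the result $\hat Y$. Then $F$ acts on
$\ell^2(\hat Y)$. We write $a_Y$ for the operator by which $a\in\C F$
acts.

\begin{prop}\label{cores}
There are $p_0\in(1,2)$, $\rho\in(\frac14,\frac12)$, $M>0$, integers
$d\neq0$ and $d_*\ge1$, and an element $a\ge0$ of $\C F$, supported on
words of degree $d$ and of a fixed length $m$, with
$\norm{a}_{2\to2}\le\frac18$, such that the following holds. For $n\ge1$
there are finite connected graphs $Y_n$, connected normal coverings
$Y_n'\to Y_n$ of finite degree $h_n$, and integers $L_n\ge n$, with
$L_{n+1}\ge2L_n$ and $h_{n+1}\ge3h_n$, satisfying:

(i) A reduced word that is read from a vertex of $Y_n$ and from a
different vertex of $\bigsqcup_kY_k$ has length at most $L_n/2$.

(ii) The girth of $Y_n'$ is at least $100L_n$, and
$h_n\ge4^n\,12^{7L_n}|Y_n|$.

(iii) If $1\le p\le p_0$, $1\le j\le n$, and $c\ge0$ is supported on words
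of length $j$, then $\norm{\pi_{Y_n}(c)}_{p\to p}\le10^5j^3\norm{c}_p$.

(iv) $\norm{(\lambda-a_{Y_n'})^{-1}}\le M$ for $|\lambda|=\rho$, and the
outer idempotent of $a_{Y_n'}$ has rank $d_*$.
\end{prop}

These properties are inherited by subsequences. The proof takes up the
rest of this section.

\step{1}{Label by carries and count the words.}

The maps $\alpha(v_1,v_2)=(v_1+2v_2,v_2)$ and
$\beta(v_1,v_2)=(v_1,v_2+2v_1)$ generate a free subgroup $\Gamma$ of
finite index in $SL_2(\Z)$, which we let act on row vectors. Both have
norm $\kappa=1+\sqrt2$. The construction rests on the inequality
$\kappa<3$. Put $\vartheta=\sqrt{\kappa/3}$.

Let $\cQ$ be the following graph on $Q=[0,1)^2$. Each $v$ is joined to the
fractional part of $v\alpha$ by an edge labelled $\alpha_i$, where
$i=\lfloor v_1+2v_2\rfloor$. The edges labelled $\beta_i$ are defined in
the same way. Forgetting the indices gives a homomorphism
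$\theta\colon F\to\Gamma$ and turns $\cQ$ into the Schreier graph of
$\Gamma$ on the torus. Thus $\theta$ maps the reduced words read from $v$
bijectively to $\Gamma$ and preserves their length. If $w$ is read from
both $v$ and $v'$, the carries cancel, and
\begin{equation}\label{eq:diff}
 vw-v'w=(v-v')\,\theta(w).
\end{equation}

Let $W_i$ be the set of reduced words of length $i$ that are read
somewhere in $\cQ$. We claim that
\begin{equation}\label{eq:count}
 |W_i|\le c_0(i+1)^3(3\kappa)^i=c_0(i+1)^3(3\vartheta)^{2i}.
\end{equation}
Here and below $c_0,c_1,\dots$ are absolute constants.

Fix $\gamma\in\Gamma$ of length $i$, with prefixes
$\gamma_0,\dots,\gamma_i$. The word over $\gamma$ read from $v$ is
determined by the integer parts of the coordinates of the $v\gamma_k$. It
is thus constant on each face, of any dimension, of the arrangement of
lines on which one of these $2(i+1)$ linear forms is an integer. The
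determinant of two such forms is, up to sign, an entry of some
$\gamma_k^{-1}\gamma_l$, and has modulus at most $\kappa^i$. Hence the
closed square contains $O((i+1)^2\kappa^i)$ vertices of the arrangement.
Each vertex is incident to $O(i+1)$ faces. Summing over $\gamma$ gives
\eqref{eq:count}.

Let $m$ be a large odd integer. The $4\cdot3^{m-1}$ elements of $\Gamma$
of length $m$ have odd exponent sums in $[-m,m]$. Choose $d$ so that the
set $\Sigma$ of those with exponent sum $d$ has at least
$4\cdot3^{m-1}/(m+1)$ elements, and define
\[
 a=\frac1{|\Sigma|}\sum_{w\in W_m,\ \deg w=d}w .
\]
By \eqref{eq:haag} and \eqref{eq:count} we have
$\norm{a}_{2\to2}\le c_1m^4\vartheta^m$. On the other hand, $\pi_\cQ(a)$
is the average over $\Sigma$, and so fixes the constants.

\step{2}{Bound the number of large singular values.}

For large distinct primes $N,\ell$ let $\cQ_N\subseteq\cQ$ be the subgraph
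on the non-zero points with denominator $N$. Let
$\cQ_{N,\ell}=\cQ_N\times SL_2(\F_\ell)$ be its covering defined by
$\theta$. Let $A_j$ be the sum of all elements of $\Gamma$ of length $j$,
acting on either graph.

The words of even length form a subgroup of finite index in $SL_2(\Z)$
that maps onto $SL_2(\Z/N\ell)$. Selberg's theorem~\cite{Lub}, applied to
this subgroup, bounds the modulus of the non-trivial eigenvalues of $A_1$
away from $4$. The recursion $A_{j+1}=A_1A_j-3A_{j-1}$, $j\ge2$, then
gives an absolute $\eta<1$ such that
\begin{equation}\label{eq:selberg}
 \norm{A_j\xi}_2\le c_2(3\eta)^j\norm{\xi}_2\qquad\text{if $\xi$ has mean zero.}
\end{equation}

We transfer this bound to dominated matrices by the local-to-global
correlation argument of Barak, Raghavendra and Steurer~\cite{BRS}. Let
$s_1\ge s_2\ge\cdots$ denote singular values.

\begin{lem}\label{domination}
Let $T,K$ be finite real matrices with $|T(x,y)|\le K(x,y)$. If
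$s_2(K)\le\varepsilon s_1(K)$, then
$s_r(T)\le s_1(K)(\varepsilon+1/r)^{1/2}$ for all $r\ge1$.
\end{lem}

\begin{proof}
Normalize $s_1(K)=1$, and assume that $s_r(T)>0$. Let
$u_x,v_y\in\mathbb R^r$ be the rows of the matrices formed by the first
$r$ left and right singular vectors of $T$. Put
$U_x=u_x\otimes u_x/|u_x|$ and $V_y=v_y\otimes v_y/|v_y|$, with $0/0=0$.
Each of the four families has total square norm $r$. By Cauchy--Schwarz,
\[
 r\,s_r(T)\le\sum K(x,y)|\langle u_x,v_y\rangle|
 \le\sqrt r\,\Big(\sum K(x,y)\langle U_x,V_y\rangle\Big)^{1/2}.
\]
Write $K=\phi\psi^{\mathsf T}+K'$ with unit vectors $\phi,\psi$ and
$\norm{K'}\le\varepsilon$. The contribution of $K'$ to the last sum is at
most $\varepsilon r$. If $B$ has Hilbert--Schmidt norm $1$, then
\[
 \Big|\sum\phi(x)\langle B,U_x\rangle\Big|\le\sum|\phi(x)|\,|Bu_x|
 \le\Big(\sum|Bu_x|^2\Big)^{1/2}=1 .
\]
So $\sum\phi(x)U_x$ has norm at most $1$, and so does $\sum\psi(y)V_y$.
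The last sum is therefore at most $1+\varepsilon r$.
\end{proof}

Let $Y'$ be any connected subgraph of $\cQ_{N,\ell}$. The reduced paths in
$\hat Y'$ that use no edge of $Y'$ lie in a forest. They contribute at
most $\norm{a}_{2\to2}$ to the norm of $a_{Y'}$. Every other reduced path
descends to $Y'$ in $i$ steps, makes $j\ge1$ steps in $Y'$, and ascends
for $l$ steps, where $i+j+l=m$. Let $T_{ijl}$ be the corresponding part of
$a_{Y'}$.

The start of such a path is determined by a word in $W_i$ and a vertex of
$Y'$, and its end by a word in $W_l$ and a vertex of $Y'$. Hence $T_{ijl}$
is dominated by $K=|\Sigma|^{-1}\,\mathbf 1\otimes A_j$, where $\mathbf 1$
is the $W_i\times W_l$ matrix of ones. By \eqref{eq:count} and
\eqref{eq:selberg},
\[
 s_1(K)\le c_3m^4\vartheta^{i+l},\qquad s_2(K)\le c_2\eta^j s_1(K).
\]
Apply Lemma~\ref{domination} with $r=\lceil\eta^{-m}\rceil$, and sum over
the at most $m^2$ triples. Up to an operator of rank at most $r_0=m^2r$,
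the norm of $a_{Y'}$ is at most $c_4m^6\max(\vartheta,\sqrt\eta)^m$.

We now fix $m$ so large that $\norm{a}_{2\to2}\le\frac18$, that
$c_2(m+1)\eta^m<\frac18$, and that for all $Y'$
\begin{equation}\label{eq:split}
 a_{Y'}=D+E,\qquad\norm{D}\le\tfrac18,\quad\operatorname{rank}E\le r_0 .
\end{equation}

\step{3}{A large eigenvalue survives the deletion of few vertices.}

Let $\varepsilon>0$ be small in terms of $m$, and let $Z\subseteq\cQ_N$ be
non-empty with $|Z|\le5\varepsilon N^2$. We claim that $\cQ_N\setminus Z$
has a component $Y$ such that $a_{Y'}$ has spectral radius at least
$\frac12$ for every finite connected covering $Y'$ of $Y$.

Let $Z_0$ be the $m$-neighbourhood of $Z$. The stochastic matrix
$\pi_{\cQ_N}(a)$ is dominated by $(m+1)A_m/(4\cdot3^{m-1})$. For
$|Z'|\le2|Z_0|$, \eqref{eq:selberg} gives
\[
 \langle\pi_{\cQ_N}(a)1_{Z'},1_{Z'}\rangle
 \le(m+1)\Big(c_2\eta^m+\frac{|Z'|}{|\cQ_N|}\Big)|Z'|<\frac{|Z'|}4 .
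\]
Starting from $Z_0$, adjoin one at a time any vertex that sends more than
half of its weight into the current set. By the last inequality, this
stops before the size has doubled. The complement $A$ is non-empty, the
paths of length $m$ from $A$ avoid $Z$, and every vertex of $A$ sends at
least half of its weight into $A$. Let $Y$ be a component that meets $A$.
The preimage $A'$ of $A\cap Y$ in $Y'$ satisfies
$a_{Y'}1_{A'}\ge\frac121_{A'}$, which proves the claim. In particular $Y$
is not a tree.

We fix such an $\varepsilon\le\frac1{10}$ and put
\[
 \sigma=-\tfrac13\log_3(1-\varepsilon)\le\tfrac1{12},\qquad p_0=1+\sigma .
\]
The graphs $Y_n$ are now chosen inductively. At stage $n$ we take $N$
large and $Z=Z_1\cup Z_2\cup Z_3$, as follows.

\step{4}{Delete vertices to bound the common words.}

Put $g=\frac12\log_3N$. Let $Z_1$ consist of the vertices fixed by a
non-trivial element of $\Gamma$ of length at most $g$. There are at most
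$2\sqrt N$ such elements. Their entries are at most $\sqrt N$ in modulus,
so each fixes at most $N$ vertices. Thus $0<|Z_1|\le2N^{3/2}$, and
$\cQ_N\setminus Z_1$ has girth greater than $g$.

For $k<n$ let $Q_{k,L}$ be the set of $v\in Q$ from which some reduced
word of length $L$ that occurs in $Y_k$ is read. These sets are finite
unions of polygons and decrease with $L$. We show that their intersection
has area zero.

A point $v$ of the intersection shares an infinite reduced word with some
$v'\in Y_k$. Let $\Delta=\theta(\pi_1(Y_k,v'))$. By \eqref{eq:diff},
$(v-v')\gamma$ is bounded along an infinite sequence of elements
$\gamma\in\Delta$. So $v=v'$, or the direction of $v-v'$ lies in the limit
set of $\Delta$. The group $\Delta$ is finitely generated. It has infinite
index in $\Gamma$, because $Y_k$ has a vertex of valence less than $4$.
Its limit set therefore has measure zero~\cite{Be}, as required.

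Immediately after choosing $Y_k$, we fix $L_k\ge k$ so large that
$Q_{k,\lfloor L_k/2\rfloor}$ has area at most $2^{-k}\varepsilon$. Let
$Z_2$ be the set of vertices of $\cQ_N$ in the union of these sets for
$k<n$. Then $|Z_2|\le2\varepsilon N^2$ for large $N$, and $Y_n$ will share
no reduced word longer than $L_k/2$ with $Y_k$.

Let $Z_3$ contain each vertex independently with probability
$\varepsilon$. With probability tending to $1$ we have
$|Z|\le5\varepsilon N^2$.

Suppose that a reduced word longer than $N^4$ is read from two distinct
vertices of $\cQ_N\setminus Z$. The pair of positions repeats. So a
non-empty reduced word $w$ labels closed paths at two distinct vertices,
and $\theta(w)$ is unipotent by \eqref{eq:diff}. There is a finite set of
cyclically reduced unipotent elements $\gamma\in\Gamma\setminus\{1\}$ such
that every unipotent element is conjugate in $\Gamma$ to a power of one of
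them. Hence some $\gamma^j$, $j\ne0$, describes a closed path at a vertex
$v$ in $\cQ_N\setminus Z$. For large $N$ the vertex $v$ is not fixed by
$\gamma$, and its orbit has $N$ points. All of them avoid $Z_3$. The
probability that this occurs for some $v$ and $\gamma$ is
$O(N^2(1-\varepsilon)^N)$. We therefore obtain (i) by requiring also that
$L_n\ge2N^4$ and $L_n\ge2L_{n-1}$.

\step{5}{The random deletion gives the $\ell^p$ estimate.}

Fix $j\le n$ and a set $E$ of $\nu$ reduced words of length $j$, so that
$\nu\le12^j$. We show that, with probability tending to $1$, the graph
$Y=\cQ_N\setminus Z$ satisfies
\begin{equation}\label{eq:ind}
 \norm{\pi_Y(1_E)}_{p\to p}\le10^4j^2\,\nu^{1/p}\qquad(1\le p\le p_0).
\end{equation}
This is trivial for $\nu\le(100j)^2$, so assume that $\sqrt\nu>100j$. Work
in $\cQ_N\setminus Z_1$, whose balls of radius $j$ are trees. Call $y$
\emph{bad} if more than $3\nu^{1-\sigma}$ paths with label in $E$ end at
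$y$ and avoid $Z_3$.

Let $h=\lfloor\frac13\log_3\nu\rfloor<j$. Group the paths that end at $y$
and have label in $E$ according to their last $j-h$ edges. Each group has
at most $3^h\le\nu^{1/3}$ members. The first $h$ vertices of a path avoid
$Z_3$ with probability $(1-\varepsilon)^h\le2\nu^{-\sigma}$, and these
events are independent between the groups. The squares of the group sizes
add up to at most $\nu^{4/3}$. By Hoeffding's inequality, $y$ is bad with
probability at most
\[
 \exp(-2\nu^{2/3-2\sigma})\le e^{-\sqrt\nu}.
\]
These events are independent for vertices at mutual distance greater than
$2j$.

Suppose that the union of the balls of radius $j$ about the bad vertices
contains a cycle. For large $N$ there is then a chain of bad vertices,
with steps of length at most $2j$, whose ends are at distance at least
$g/3$. Pass repeatedly from a vertex to the successor of the last vertex
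of the chain within $2j$ of it. This yields $t=\lceil g/(12j)\rceil$ bad
vertices at mutual distance greater than $2j$, with consecutive distances
at most $4j$. The probability that such a sequence exists is at most
\[
 N^2e^{6jt}e^{-100jt}\le N^2e^{-94g/12}\le N^{-1}.
\]

Outside this event, the paths that end at bad vertices lie in a forest.
By \eqref{eq:haag} they contribute at most $(j+1)\nu^{1/p}$. The remaining
matrix has column sums at most $3\nu^{1-\sigma}$ and row sums at most
$\nu$. Its norm is at most
\[
 (3\nu^{1-\sigma})^{1/p}\,\nu^{1/p'}\le3\nu^{1/p},
\]
because $p-1\le\sigma$. This proves \eqref{eq:ind}.

There are finitely many pairs $(j,E)$, so some choice of $Z_3$ serves for
all of them and for Step~4. If $c\ge0$ has decreasing rearrangement
$(c^*_\nu)$, then \eqref{eq:ind} and summation by parts give
\[
 \norm{\pi_Y(c)}_{p\to p}\le10^4j^2\sum_{\nu\le12^j}c^*_\nu\,\nu^{-1/p'}\le10^5j^3\norm{c}_p .
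\]
Thus the component $Y_n$ supplied by Step~3 satisfies (iii).

\step{6}{Choose the coverings and the circle.}

Let $Y_n'$ be a component of the preimage of $Y_n$ in $\cQ_{N,\ell}$. Its
girth tends to infinity with $\ell$. Since $Y_n$ contains a cycle, so does
the degree $h_n$. For large $\ell$ we obtain (ii) and $h_n\ge3h_{n-1}$.

Write $a_{Y_n'}=D_n+E_n$ as in \eqref{eq:split}. The functions
\[
 f_n(\lambda)=\det\big(1-(\lambda-D_n)^{-1}E_n\big)
\]
are holomorphic and uniformly bounded on $|\lambda|>\frac16$, and
$f_n(\infty)=1$. Their zeros are the eigenvalues of $a_{Y_n'}$ in this
region, with algebraic multiplicity. Pass to a subsequence that converges
locally uniformly, and choose $\rho\in(\frac14,\frac12)$ so that the limit
has no zero on $|\lambda|=\rho$. Discard finitely many terms. Since the
$E_n$ have bounded rank and norm, Cramer's rule gives a uniform bound $M$
for the resolvents on this circle. By Hurwitz's theorem the rank of the
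outer idempotent is a constant $d_*$, and $d_*\ge1$ by Step~3.
Proposition~\ref{cores} is proved. \hfill$\Box$

\section{Winding Numbers}\label{sec:wind}

The degree defines a covering $Y_n'\times\Z$ of $Y_n'$. Let $C_n$ be one
of its components. It is a normal covering of $Y_n$ with a virtually
cyclic deck group $H_n$. By Proposition~\ref{cores}(i),
$H_n=\operatorname{Aut}(C_n)$. For each set $I$ of indices,
$(C_n)_{n\in I}$ is a slim system. Let $G_I$ be its group. All closed
paths in $C_n$ have degree zero, so $\deg$ descends to $G_I$.

\begin{prop}\label{trace}
There is $n_0$ with the following property. If $I$ contains only indices
$n>n_0$, then $\rho-a$ is invertible in $C^*_r(G_I)$, the norm of the
inverse is bounded independently of $I$, and the outer idempotent $P$ of
$a$ satisfies
\[
 \tau(P)=d_*\sum_{n\in I}\frac1{h_n}.
\]
\end{prop}

\begin{proof}
The constants in $O(\cdot)$ below depend only on $a,\rho,M,d_*$. Let $r>m$
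be a large integer, and take $n_0\ge20r$. Then $L_n>20r$ for $n\in I$.

\step{1}{The operator on one cell.}

On $\ell^2(\hat Y_n'\times\Z)$ the element $a$ acts as the tensor product
of $a_{Y_n'}$ and the shift by $d$. So its resolvent is bounded by $M$ on
$|\lambda|=\rho$. The range of its outer idempotent is
$\cE_n'\otimes\ell^2(\Z)$, where $\cE_n'\subseteq\ell^2(\hat Y_n')$ has
dimension $d_*$ and is invariant under the deck group of $Y_n'\to Y_n$.
Now restrict to the component $\hat C_n$, and let $\cE_n$ be the range of
the outer idempotent there.

The diagonal entries of the orthogonal projection onto $\cE_n'$ are
constant on orbits of size $h_n$ and add up to $d_*$. Consequently
\begin{equation}\label{eq:dim}
 \dim_{H_n}\cE_n=\frac{d_*}{h_n},\qquad
 |v(x)|^2\le\frac{d_*}{h_n}\norm{v}^2\quad(v\in\cE_n,\ x\in\hat C_n),
\end{equation}
where $\dim_{H_n}$ is the von Neumann dimension.

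Each $v\in\cE_n$ equals $a^jv'$ with $\norm{v'}\le M\rho^{-j}\norm{v}$, by
the Cauchy integral formula. Paths of length $jm$ that start at distance
greater than $jm$ from $C_n$ stay in a forest, where $a$ has norm at most
$\frac18$. Hence
\begin{equation}\label{eq:decay}
 \norm{v\,1_{\{d(\cdot,C_n)>jm\}}}\le M2^{-j}\norm{v}.
\end{equation}

\step{2}{Localize on the deep parts of the cells.}

Let $X$ be the Cayley graph of $G_I$. By (S3) its girth exceeds $12r$.
Since a cell $C$ is convex, the covering $\hat C\to X$ is injective on the
$3r$-neighbourhood of $C$. We identify this neighbourhood with its image.
We also identify $\cT$ with a subtree of the Cayley tree of $F$.

Let $\phi$ be a $\frac{\pi}{2r}$-Lipschitz function on $X$, with values in
$[0,\frac\pi2]$, that vanishes within distance $r$ of the deep vertices
and equals $\frac\pi2$ at distance at least $2r$ from them. Put
$\chi_0=\sin\phi$. Let $\chi_C=\cos\phi$ within distance $2r$ of the deep
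vertices of $C$, and $\chi_C=0$ elsewhere. By Lemma~\ref{geometry}(c) the
$\chi_C$ have disjoint supports. Therefore
\[
 V\colon\ell^2(X)\to\ell^2(F)\oplus\bigoplus_C\ell^2(\hat C),\qquad
 V\xi=\big(\chi_0\xi,(\chi_C\xi)_C\big),
\]
is an isometry. Let $\tilde a$ denote the action of $a$ on the target.

By Lemma~\ref{geometry}(b), all edges within distance $m$ of the support
of $\chi_0$ belong to $\cT$. Thus the components of $Va-\tilde aV$ are the
commutators $[\chi_0,a]$ and $[\chi_C,a]$. The Lipschitz bound gives
\[
 \norm{Va-\tilde aV}+\norm{Va^*-\tilde a^*V}=O(1/r).
\]
The resolvent of $\tilde a$ is bounded by $\max(M,8)$ on $|\lambda|=\rho$.
For large $r$ it follows that $\lambda-a$ and its adjoint are uniformly
bounded below. This proves the invertibility and the bound for the
inverse. By the resolvent identity, the outer idempotents $P$ of $a$ and
$\tilde P$ of $\tilde a$ have norm $O(1)$ and satisfy
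\begin{equation}\label{eq:inter}
 \norm{VP-\tilde PV}=O(1/r).
\end{equation}
The range of $\tilde P$ is $\cE=\bigoplus_C\cE_C$, where $\cE_C$ is a copy
of $\cE_n$ for $C$ of type $n$.

\step{3}{Replace $V$ by an equivariant map.}

For $v=(v_C)\in\cE$ let $\Phi v\in\ell^2(X)$ be the sum of the
restrictions of the $v_C$ to the $r$-neighbourhoods of the cells $C$.
Unlike $V$, the map $\Phi$ commutes with the left action of $G_I$. We show
that it is bounded and that $V\Phi$ is close to the identity on $\cE$.

Write $v_C=v_C^1+v_C^2+v_C^3$. Here $v_C^2$ is supported within distance
$r$ of the shallow vertices, $v_C^3$ at distance greater than $r$ from
$C$, and $v_C^1$ on the rest. On the support of $v_C^1$ we have
$\chi_C=1$, so that $V(\sum_Cv_C^1)=v^1$. By \eqref{eq:decay},
$\norm{v^3}=O(2^{-r/m})\norm{v}$.

If $C$ has type $n$, then $v_C^2$ is supported on at most $12^{6L_n}$
vertices, by Lemma~\ref{geometry}(d). Each vertex of $X$ is within
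distance $r$ of at most $12^{L_n}|Y_n|$ cells of type $n$. By
\eqref{eq:dim} and Proposition~\ref{cores}(ii), both
$\sum\norm{v_C^2}^2$ and $\norm{\sum v_C^2}_{\ell^2(X)}^2$, summed over
the cells of type $n$, are at most
\[
 12^{7L_n}|Y_n|\,\frac{d_*}{h_n}\norm{v}^2\le4^{-n}d_*\norm{v}^2 .
\]
We take square roots, sum over $n>n_0$, and obtain
\begin{equation}\label{eq:phi}
 \norm{V\Phi v-v}=O(1/r)\norm{v}\qquad(v\in\cE).
\end{equation}

Consider $P\Phi\colon\cE\to\operatorname{ran}P$ and
$\tilde PV\colon\operatorname{ran}P\to\cE$. By \eqref{eq:inter} and
\eqref{eq:phi}, for $v\in\cE$ and $\xi\in\operatorname{ran}P$ we have
\[
 \tilde PV\,P\Phi v=v+O(1/r)\norm{v},\qquad
 V(P\Phi\,\tilde PV\xi)=V\xi+O(1/r)\norm{\xi}.
\]
As $V$ is isometric, $P\Phi$ is invertible when $r$ is large. It is
equivariant, so $\operatorname{ran}P$ and $\cE$ have the same von Neumann
dimension over $G_I$. The first dimension is $\tau(P)$. The second is
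$\sum_{n\in I}d_*/h_n$ by \eqref{eq:dim}, since the cells of type $n$ form
one orbit with stabilizer $H_n$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Different sets $I$ give different winding numbers. We now place all the
groups $G_I$ in a single group. We identify their subgroups $H_n$, and add
eight families of relations that keep the first homology small.

\step{1}{The presentation.}

We use a subsequence of the graphs in Proposition~\ref{cores}, with
original indices greater than $n_0$, and renumber it by $n=9,10,\dots$.
The subsequence will be specified in Step~3. Put $L_n=2^n\cdot10^7$ for
$n\le8$. We may assume that $L_9\ge2L_8$. Take two new letters $e,f$ and
define
\[
 u_n=\prod_{j=1}^{10^4}e\,f^{\,\lfloor L_n/30\rfloor+j}\qquad(n\ge1).
\]
Then $|u_n|\ge300L_n$. All the exponents of $f$ are distinct. So a subword
of $u_n$ that occurs at a second position in this family of words contains
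at most one $e$, and has length at most $L_n/10$.

For each $I\subseteq\{9,10,\dots\}$ take a separate copy of the eight
letters $S\cup\{e,f\}$, called the $I$-th alphabet. We define graphs over
the union of these alphabets.

For $n\le8$ let $\cR_n$ have two vertices joined, for each $I$, by a path
in the $I$-th alphabet. The label of this path is $u_ns_n$ for $n\le6$,
where $S=\{s_1,\dots,s_6\}$, and it is $u_n$ for $n=7,8$. Let $H_n$ be
trivial in these cases.

For $n\ge9$ fix an $H_n$-orbit $O_n$ of vertices of $C_n$. Take a copy of
$C_n$ in the $I$-th alphabet for every $I\ni n$, and one new \emph{hub}
vertex for every $v\in O_n$. Join this hub to each copy of $v$ by a
\emph{bridge}, labelled $u_n$ in the corresponding alphabet. Let $\cR_n$
be the resulting graph. The group $H_n$ acts freely on it.

Let $\G$ be the group defined by the $\cR_n$. We give the letters of $S$
degree $1$ and the letters $e,f$ degree $0$. All closed paths have degree
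zero, so we obtain $\deg\colon\G\to\Z$.

\step{2}{Small cancellation and subgroups.}

The girth of $\cR_n$ is at least $100L_n$, since a cycle either lies in a
copy of $C_n$ or contains a whole word $u_n$. Consider a reduced word read
from a vertex of $H_n\backslash\cR_n$ and from a different vertex of
$\bigsqcup_kH_k\backslash\cR_k$. It cannot contain a whole word $u_k$. It
therefore consists of at most two segments in letters $e,f$, each of
length at most $L_n/10$, and of a middle part. The middle part has at most
two letters, or is a word as in Proposition~\ref{cores}(i). The total
length is at most $L_n$. Hence $(\cR_n)$ is a system and
$\operatorname{Aut}(\cR_n)=H_n$.

Keeping only a finite family $J$ of alphabets, and omitting the types that
do not occur, gives a slim system with a group $\G_J$. Keeping only the
letters $S$ of the $I$-th alphabet gives the system of $G_I$. These groups
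embed in $\G$. Indeed, apply (S3) to a reduced word in the retained
letters that is trivial in $\G$. The complementary path, of length at most
$3L_n$, cannot leave the retained subgraph, because it would have to
traverse a whole word $u_n$ before returning. So the word can be shortened
by a retained relation, and we conclude by induction. In particular $\G$
is the directed union of the $\G_J$.

\step{3}{The assembly map for $p\le p_0$.}

The estimate in Proposition~\ref{cores}(iii) passes to the covering $C_n$.
To see this, replace a function on $C_n$ by the $\ell^p$ norms of its
restrictions to the fibres, and use Minkowski's inequality.

Now consider reduced paths in $\cR_n$, $n\ge9$, whose length $j$ is at
most the original index of $Y_n$. Those that use no edge in a copy of
$C_n$ lie in a forest. Every other one consists of a terminal segment of a
bridge, a path in one copy of $C_n$, and a reversed terminal segment of a
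bridge. Within an alphabet, the labels of the two outer segments are
determined by their lengths. There are at most $j^2$ pairs of lengths, and
different alphabets contribute a direct sum. Since
$(j+1)+10^5j^5\le10^6j^5$, the graph $\cR_n$ is $(p,R)$-tame whenever
$p\le p_0$ and $R$ is at most the original index. The same is true for its
restrictions to finitely many alphabets.

We now specify the subsequence. Suppose that the types $n\le k$ have been
chosen, where $k\ge8$. Up to renaming letters, they give rise to finitely
many systems for the groups $G_I$ and for the groups $\G_J$ with
$|J|\le k$. Let $K$ be the largest of the corresponding constants in
Proposition~\ref{rd}(b). Choose $R_k\ge k$ with
\[
 K(R_k+1)^{10}\le e^{R_k/k},
\]
and take all later terms with original index at least $R_k$. Then
\eqref{eq:lac} holds for $p\le p_0$ in every $G_I$ and, for $k\ge|J|$, in
$\G_J$. By Propositions~\ref{rd}(a) and~\ref{criterion}, $\mu_p$ is
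bijective for all these groups, and hence for $\G$.

\step{4}{The rank of $\Ktop_1(\G)$.}

By Lemma~\ref{geometry}(e), $\G$ acts on an acyclic $2$-complex. The
action is free away from the cone points, whose stabilizers are the
conjugates of the virtually cyclic groups $H_n$. The equivariant homology
spectral sequence gives $H_j(\G;\C)=0$ for $j\ge3$.

The labels of the eight paths in $\cR_1,\dots,\cR_8$ are linearly
independent in the abelianized free group of an alphabet, and they are
identified between the alphabets. Hence $H_1(\G;\C)$ has dimension at most
$8$.

Let $h\ne1$ have finite order. By Smith theory the fixed set of a power of
$h$ of prime order $q$ is $\F_q$-acyclic. It is discrete, and so is a
single cone point. The centralizer of $h$ fixes this point and is thus
conjugate into some $H_n$. There are consequently only countably many
classes $(h)$, and each $Z_\G(h)$ has finite-dimensional complex homology.
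By (F4), $\Ktop_1(\G)$ has at most countable rank. Together with Step~3,
this proves (a) for $\G$ and for any choice $G=G_I$.

\step{5}{Exponents close to $2$.}

Let $a_I$ be the element $a$ written in the $I$-th alphabet. By
Proposition~\ref{trace} and Lemma~\ref{windlem}, there is
$p_1\in(p_0,2)$, independent of $I$, such that for $p_1\le p\le2$ the
element $\rho-a_I$ is invertible in $B^p_r(G_I)\subseteq B^p_r(\G)$, and
\[
 \wind(\rho-a_I)=d\,d_*\sum_{n\in I}\frac1{h_n}.
\]
Since $h_{n+1}\ge3h_n$, these numbers are distinct for distinct $I$. So
$K_1(B^p_r(\G))$ maps onto an uncountable subgroup of $\C$, and its rank
is uncountable.

Finally, the subgroup $\wind(\mu_1(\Ktop_1(\G)))$ of $\C$ is countable by
Step~4. Choose $I$ so that $\wind(\rho-a_I)$ lies outside it, and put
$G=G_I$. By naturality of the assembly map, the class of $\rho-a_I$ is not
in the range of $\mu_p$ for $G$. This proves (b) and completes the proof
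of Theorem~\ref{main}. \hfill$\Box$

\medskip
\noindent\textbf{What remains open.}
The last step compares cardinalities. It does not decide whether the
abstract groups $K_*(B^p_r(G))$ can vary with $p$ for a countable group
$G$. Nor do our estimates say anything about the exponents between $p_0$
and $p_1$.

\end{document}
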